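# A sharp blow-up threshold for invasion in the extended Fisher-KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of $\delta$ for which the equation $u_t=-\delta^2u_{xxxx}+u_{xx}+u(1-u)$ supports invasion from steep initial data. If $\delta^2>1/12$, every nonzero solution with steep data blows up in finite time, however small and positive it is initially. If $\delta^2\le 1/12$, every such solution that exists globally is pulled. If $\delta^2<1/12$, global solutions exist and the critical front is selected, so the threshold is sharp. For scalar parabolic equations of arbitrary order, we show under a generic assumption that the KPP condition excludes both pushed invasion and pattern-forming pulled invasion. The proofs replace the comparison principle by a Landau-type continuation theorem for the Laplace transform of the nonlinearity.

## 1 Introduction

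### 1.1 Background and main results

The extended Fisher-KPP equation
$$
u_t=-\delta^2u_{xxxx}+u_{xx}+f(u),\qquad f(0)=0,\quad f'(0)=1,\quad \delta>0, \tag{1.1}
$$
with $f$ smooth, is a standard test case for invasion without a comparison principle. The marginal stability conjecture predicts that steep data invade the state $u=0$ at the linear spreading speed [17]. Avery and Scheel [5] proved this near any front that satisfies certain spectral hypotheses. Avery and Garénaux [3] verified the hypotheses for (1.1) when $\delta$ is small. They raised the question of larger $\delta$ and singled out the value
$$
\bar\delta=1/\sqrt{12},
$$
beyond which the leading edge oscillates. For $f(u)=u-u^3$, Dee and van Saarloos [9] observed that invasion continues past $\bar\delta$ at the linear speed and leaves an array of kinks behind.

Selection theory has since been extended to systems [1] and to pushed pattern-forming fronts [2]; see the review [4]. These results concern data close to a front. For arbitrary data, the energy method of Collet and Eckmann [8] bounds the speed from above if $uf(u)\le u^2$. Fisher's nonlinearity $u(1-u)$ violates this condition.

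Here we treat all steep data, under the one-sided KPP condition
$$
g(u):=u-f(u)>0\qquad\text{for all }u\ne0. \tag{1.2}
$$
We call $u_0\in L^\infty(\mathbb R)$ *steep* if it vanishes on a right half-line. We call a solution *bounded* if it exists for all $t\ge0$ and is bounded on $[0,\infty)\times\mathbb R$. Under the growth condition
$$
C^{-1}|u|^p-C\le g(u)\le C(1+|u|^p),\qquad 1<p<5, \tag{1.3}
$$
every global solution is bounded (Lemma 2.2). Fisher's nonlinearity satisfies (1.2) and (1.3). Our main result says that the predicted invasion never takes place above $\bar\delta$.

**Theorem 1 (Blow-up above the threshold).** *Assume (1.2) and let $\delta>\bar\delta$. Then no nonzero steep initial condition gives a bounded solution of (1.1). If (1.3) holds, every solution with nonzero steep data blows up in finite time.*

*The same holds for $u_t=-\delta^2\Delta^2u+\Delta u+f(u)$ on $\mathbb R^d$ with compactly supported data, with the range $1<p<1+4/d$ in (1.3).*

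There is no assumption on the size, sign or shape of the data. The theorem covers the Heaviside function, small positive bumps, and any front profile cut off arbitrarily far in its tail. In particular, no front is selected.

For $\delta\le\bar\delta$, the linear spreading speed and the critical decay rate are given by
$$
D=\sqrt{1-12\delta^2},\qquad \eta_*=\sqrt{\frac{2}{1+D}},\qquad c_*=\frac23\Big(\eta_*+\frac2{\eta_*}\Big). \tag{1.4}
$$

**Theorem 2 (Linear determinacy up to the threshold).** *Assume (1.2) and let $\delta\le\bar\delta$. Every bounded solution of (1.1) with nonzero steep data has the following properties.*

*(i) For each $L\in\mathbb R$, $\ \sup_{x\ge c_*t-L}|u(t,x)|\to0$ as $t\to\infty$.*

*(ii) For each $c<c_*$, $\ \limsup_{t\to\infty}t^{-1}\log\sup_{x\ge ct}|u(t,x)|=0$.*

*(iii) With $\ell=2$ if $\delta<\bar\delta$ and $\ell=3$ if $\delta=\bar\delta$, the limit*
$$
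\lim_{T\to\infty}T^{1/\ell}\int_T^\infty\!\!\int_{\mathbb R}e^{\eta_*(x-c_*t)}g(u)\,dx\,dt
$$
*exists and is finite.*

Part (iii) is an integrated form of the logarithmic delay. A front located at $c_*t-\frac r{\eta_*}\log t+\mathrm O(1)$ must have $r\ge3/2$ if $\delta<\bar\delta$, and $r\ge4/3$ at the triple root $\delta=\bar\delta$.

The next result shows that the threshold in Theorem 1 is sharp.

**Theorem 3 (Selection below the threshold).** *Let $\delta<\bar\delta$, and suppose that $f(1)=0$, $f''<0$ on $(0,1)$ and $f'(1)>-8$. Then (1.1) has a monotone, marginally spectrally stable front $q$ with speed $c_*$. For each $\varepsilon>0$ there are nonzero steep data whose solutions are bounded and satisfy*
$$
\sup_x\Big|u\Big(t,\,x+c_*t-\tfrac{3}{2\eta_*}\log t+x_\infty\Big)-q(x)\Big|<\varepsilon \tag{1.5}
$$
*for some $x_\infty\in\mathbb R$ and all large $t$.*

The mechanism behind Theorem 1 is not special to fourth order. Consider
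$$
u_t=\mathcal P(\partial_x)u-g(u), \tag{1.6}
$$
where $\mathcal P$ is a real polynomial of degree $2m\geq2$ with $\mathcal P(0)>0$ and with leading coefficient of sign $(-1)^{m+1}$. We assume that $g$ is smooth, $g(0)=0$, and $g(u)>0$ for $u\ne0$. Set
$$
P(\zeta)=\mathcal P(-\zeta),\qquad \Lambda(\eta)=\max_{k\in\mathbb R}\operatorname{Re}P(\eta+ik),\qquad c_*=\min_{\eta>0}\frac{\Lambda(\eta)}\eta=\frac{\Lambda(\eta_*)}{\eta_*}.
$$
This is the linear spreading speed computed from optimal exponential weights, and it agrees with (1.4) for (1.1) with $\delta\le\bar\delta$. We call the leading edge *oscillatory* if $P(\eta_*)<\Lambda(\eta_*)$.

**Theorem 4 (Equations of arbitrary order).**

*(a) If $P(\eta)/\eta$ has no critical point on $(0,\infty)$, then (1.6) has no bounded solution with nonzero steep data.*

*(b) Suppose that all critical points of $P(\eta)/\eta$ in $(0,\eta_*)$ are nondegenerate. Then every bounded solution with steep data satisfies $\sup_{x\ge ct}|u(t,x)|\to0$ for all $c>c_*$. If the leading edge is oscillatory, this also holds for some $c<c_*$.*

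### 1.2 Remarks

**Assumptions on $f$.** The proofs use (1.2) only on the closure of the range of the solution. Suppose, for example, that (1.2) holds just for $u\ge-a$ and that $\delta>\bar\delta$. Then every bounded solution with nonzero steep data drops below $-a$. For $u-u^3$ this says only that solutions become negative, so there is no conflict with [9].

**General approach – Landau's theorem.** For small $\eta>0$, a bounded solution satisfies
$$
\int_0^\infty\!\!\int_{\mathbb R}e^{\eta x-P(\eta)t}g(u)\,dx\,dt=\int_{\mathbb R}e^{\eta x}u_0\,dx. \tag{1.7}
$$
The right side is analytic for all $\eta>0$. The left side is a Laplace transform of a positive function, evaluated along the curve $(\eta,P(\eta))$. Landau's theorem [18, Ch. II] says that such a transform in one variable is singular where it ceases to converge. We prove a version along the curve, valid wherever $P(\eta)/\eta$ has negative derivative. For $\delta>\bar\delta$ this is the whole half-line, so (1.7) holds for all $\eta$, which forces $g(u)=0$.

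Berestycki, Brunet and Derrida [6] used (1.7) for the classical Fisher-KPP equation to compute the front position, and our proof of Theorem 2(iii) follows their idea. Landau's theorem is applied to positive traveling waves in [7, 10]. Here the solution is time dependent and may change sign, and only $g(u)$ is positive.

**Other blow-up results.** Fujita-type theorems for $u_t=-(-\Delta)^mu+|u|^p$ require a sign condition on the data [15]. Theorem 1 requires none, and it uses the fourth-order term in an essential way. Galaktionov [14] proposed extending KPP theory for step data to $u_t=-u_{xxxx}+u(1-u)$. By Theorem 4(a) and Lemma 2.2, the solution of that problem blows up.

**What remains open.** We do not decide whether global solutions with nonzero steep data exist at $\delta=\bar\delta$, or which data are global for $\delta<\bar\delta$. The lower bound in Theorem 2(ii) is on the exponential scale only. Theorem 4(b) does not exclude bounded solutions slower than $c_*$.

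**Outline.** Section 2 contains a priori bounds and the basic properties of the Laplace transform. In Section 3 we prove the continuation result, Theorem 1 and Theorem 4(a). Section 4 proves Theorems 2 and 4(b), and Section 5 proves Theorem 3.

## 2 Preliminaries

We work with (1.6). Equation (1.1) is the case $P(\zeta)=1+\zeta^2-\delta^2\zeta^4$.

### 2.1 A priori bounds

The kernel $H_t$ of the linear part satisfies, in dimension $d$,
$$
|H_t(x)|\le Ct^{-d/2m}\exp\big(-C^{-1}(|x|^{2m}/t)^{1/(2m-1)}\big),\qquad 0<t\le1; \tag{2.1}
$$
see [11]. Bounded data therefore give a unique maximal mild solution. It is smooth for $t>0$, and it is global unless its supremum norm blows up. Bounded solutions are uniformly continuous on $t\ge1$, and they satisfy $0\le g(u)\le Cu^2$.

**Lemma 2.1.** *Let $u$ be a bounded solution with steep data. For each $\eta>0$ there is $C_\eta$ such that $|u(t,x)|\le C_\eta e^{C_\eta t-\eta x}$.*

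*Proof.* The weight $\omega_N=\min(e^{\eta x},N)$ satisfies $\omega_N(x)\le e^{\eta|x-y|}\omega_N(y)$. By (2.1), the linear semigroup is bounded by $Ce^{Ct}$ in the norm $\|\omega_N\cdot\|_\infty$, uniformly in $N$. Since $|g(u)|\le C|u|$, Gronwall's inequality bounds $\|\omega_Nu(t)\|_\infty$ by $C_\eta e^{C_\eta t}$. Let $N\to\infty$. ∎

The next lemma starts from the test function method of [16].

**Lemma 2.2.** *Consider (1.6), or the equation on $\mathbb R^d$ in Theorem 1. If $g$ satisfies the bounds in (1.3) with $1<p<1+2m/d$, then every global solution is bounded.*

*Proof.* Write $\|u\|_r$ for the supremum of $\|u\|_{L^r(Q)}$ over unit cubes $Q\subset[0,\infty)\times\mathbb R^d$. The solution is bounded on bounded time intervals, so only cubes in $t\ge1$ matter.

Let $0\le\chi\le1$ be a translate of a fixed smooth cutoff, equal to $1$ on $Q$ and supported in $t>0$. Testing the equation with $\chi^N$ for an integer $N\ge2mp/(p-1)$ gives
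$$
\iint g(u)\chi^N\le C\iint|u|\chi^{N-2m}\le C\Big(\iint|u|^p\chi^N\Big)^{1/p}.
$$
By the lower bound in (1.3), $\|u\|_p<\infty$.

For $t\ge1$, Duhamel's formula for $(s-t+1)u(s)$ on $[t-1,t]$ gives
$$
|u|\le C\,\mathcal H*(1+|u|^p),\qquad \mathcal H(t,x)=|H_t(x)|\mathbf 1_{0<t<1}.
$$
Fix $\rho\in(p,1+2m/d)$. By (2.1), the $L^\rho$ norms of $\mathcal H$ over a lattice of unit cubes are summable. By Young's inequality, if $\|u\|_r<\infty$ with $r\ge p$, then $\|u\|_{\tilde r}<\infty$, where
$$
\frac1{\tilde r}=\max\Big\{0,\ \frac pr-1+\frac1\rho\Big\}.
$$
The affine map $s\mapsto ps-1+1/\rho$ is expanding, and its fixed point is larger than $1/p$. Starting from $r=p$, we thus reach $r=\infty$ in finitely many steps. ∎

### 2.2 The Laplace transform of the nonlinearity

From here until the end of Section 4, $u$ is a bounded solution with steep data. For $\operatorname{Re}\zeta>0$, set
$$
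U(t,\zeta)=\int e^{\zeta x}u(t,x)\,dx,\qquad G(t,\zeta)=\int e^{\zeta x}g(u(t,x))\,dx,\qquad U_0(\zeta)=U(0,\zeta).
$$
These functions are analytic in $\zeta$ by Lemma 2.1, and
$$
e^{-P(\zeta)t}U(t,\zeta)=U_0(\zeta)-\int_0^te^{-P(\zeta)s}G(s,\zeta)\,ds. \tag{2.2}
$$
For $\eta>0$ define
$$
\gamma(\eta)=\inf\Big\{\beta\in\mathbb R:\int_0^\infty e^{-\beta t}G(t,\eta)\,dt<\infty\Big\},
$$
and let
$$
\Omega=\{\zeta:\operatorname{Re}\zeta>0,\ \operatorname{Re}P(\zeta)>\gamma(\operatorname{Re}\zeta)\},\qquad \Phi(\zeta)=\int_0^\infty e^{-P(\zeta)t}G(t,\zeta)\,dt.
$$
For real $\zeta>0$, $\Phi(\zeta)$ is always defined in $[0,\infty]$.

**Lemma 2.3.**

*(a) Either $\gamma\equiv-\infty$, or $\gamma$ is finite and convex on $(0,\infty)$, $\gamma(0+)\le0$, and $\gamma(\eta)/\eta$ is nondecreasing.*

*(b) The set $\Omega$ is open and contains all small $\eta>0$, and $\Phi$ is analytic on $\Omega$. On the component of $\Omega$ containing these points, $\Phi=U_0$.*

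*(c) If $\iint e^{\eta(x-ct)}g(u)<\infty$ for some $\eta>0$, then $\sup_{x\ge ct-L}|u|\to0$ for each $L$.*

*Proof.* Lemma 2.1 gives $\gamma<\infty$, and Hölder's inequality gives convexity. Since $|u|\le C\min(1,e^{C_1t-x})$, we also have
$$
\int e^{\eta x}|u(t,x)|\,dx\le C(\eta)\,e^{C_1\eta t},\qquad 0<\eta<1. \tag{2.3}
$$
Hence $\gamma(\eta)\le C_1\eta$ for $\eta<1$, and (a) follows.

By (a), $\Omega$ is open and the integral defining $\Phi$ converges locally uniformly on it. Because $P(0)>0$, all small $\eta>0$ satisfy $P(\eta)>C_1\eta$. For these $\eta$, the left side of (2.2) tends to zero by (2.3), so $\Phi(\eta)=U_0(\eta)$. The identity theorem gives (b).

For (c), suppose that $|u(t_n,x_n)|\ge\theta>0$ with $t_n\to\infty$ and $x_n\ge ct_n-L$. By uniform continuity, $g(u)$ is bounded below on balls of fixed radius around these points, and the integral diverges. ∎

**Lemma 2.4.** *Let $\eta>0$ and let $\beta_0\ge\gamma(\eta)$ be real. Suppose that $\Phi(\eta+ik)=U_0(\eta+ik)$ for all real $k$ with $\operatorname{Re}P(\eta+ik)>\beta_0$. Then*
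$$
\iint e^{2\eta x-2\beta t}u^2\,dx\,dt<\infty\quad\text{for all }\beta>\beta_0,\qquad\text{and}\qquad \gamma(2\eta)\le2\beta_0.
$$

*Proof.* Fix $\beta>\beta_1>\beta_0$ and write $\zeta=\eta+ik$. We have $|G(t,\zeta)|\le G(t,\eta)$, and $e^{-\beta_1t}G(t,\eta)$ is integrable in $t$.

If $\operatorname{Re}P(\zeta)\le\beta_1$, then (2.2) and Young's inequality give
$$
\int_0^\infty e^{-2\beta t}|U(t,\zeta)|^2dt\le\frac{C}{\beta-\operatorname{Re}P(\zeta)}\le\frac{C}{1+k^{2m}}.
$$
The remaining values of $k$ form a bounded set. For these, the hypothesis and (2.2) give
$$
U(t,\zeta)=\int_t^\infty e^{P(\zeta)(t-s)}G(s,\zeta)\,ds,
$$
so that $|U(t,\zeta)|\le Ce^{\beta_1t}$. Integrating in $k$ and using Plancherel's theorem proves the first claim. The second follows from $g(u)\le Cu^2$. ∎

## 3 Continuation of the transform – proof of Theorem 1

The following proposition is the key step.

**Proposition 3.1.** *Let $\eta_0>0$ satisfy $P(\eta_0)>\eta_0P'(\eta_0)$. If $\Phi(\eta)=U_0(\eta)$ for all $\eta<\eta_0$ sufficiently close to $\eta_0$, then $\gamma(\eta_0)<P(\eta_0)$.*

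*Proof.* Choose $v$ with $P'(\eta_0)<v<P(\eta_0)/\eta_0$, and put
$$
y=x-vt,\qquad Q(\zeta)=v\zeta-P(\zeta).
$$
Then $Q(\eta_0)<0<Q'(\eta_0)$ and $\zeta x-P(\zeta)t=\zeta y+Q(\zeta)t$. Split the transform as
$$
\Phi=\Phi_-+\Phi_+,\qquad \Phi_\pm(\zeta)=\iint_{\pm y>0}e^{\zeta y+Q(\zeta)t}g(u)\,dy\,dt.
$$
Since $g(u)$ is bounded, $\Phi_-$ is analytic wherever $\operatorname{Re}\zeta>0$ and $\operatorname{Re}Q(\zeta)<0$. For small $\varepsilon>0$, this set contains the disc $|\zeta-\eta_0|<3\varepsilon$.

We now choose a parameter in which the integrand of $\Phi_+$ has nonnegative Taylor coefficients. Let
$$
a=\eta_0-\varepsilon,\qquad z(s)=\varepsilon\sum_{n\ge1}\frac{s^n}{n^2}.
$$
Then $|z(s)|<2\varepsilon$ for $|s|\le1$, and $z(1)>\varepsilon$. This classical majorant series satisfies
$$
\sum_{j=1}^{n-1}\frac1{j^2(n-j)^2}=\frac1{n^2}\sum_{j=1}^{n-1}\Big(\frac1j+\frac1{n-j}\Big)^2\le\frac7{n^2}.
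$$
By induction, the Taylor coefficients of $z^j$ lie between $0$ and those of $(7\varepsilon)^{j-1}z$.

Write $Q(a+z)=Q(a)+\sum_{j=1}^{2m}Q_jz^j$. As $\varepsilon\to0$, the $Q_j$ stay bounded and $Q_1\to Q'(\eta_0)>0$. For small $\varepsilon$ we therefore have
$$
Q_1>\sum_{j\ge2}|Q_j|(7\varepsilon)^{j-1},
$$
and all Taylor coefficients of $Q(a+z(s))-Q(a)$ are nonnegative. Consequently, for $y,t\ge0$, the function
$$
s\mapsto\exp\big((a+z(s))y+Q(a+z(s))t\big)
$$
is a power series on $|s|<1$ with nonnegative coefficients. Since $g(u)\ge0$, Tonelli's theorem gives
$$
\Phi_+(a+z(s))=\sum_{n\ge0}B_ns^n,\qquad B_n\in[0,\infty],\quad 0\le s<1. \tag{3.1}
$$

For small $s\ge0$, the hypothesis says that the left side of (3.1) equals
$$
\Psi(s):=(U_0-\Phi_-)(a+z(s)).
$$
The function $\Psi$ is analytic on the whole unit disc. Hence the $B_n$ are its Taylor coefficients, and (3.1) is finite for every $s<1$.

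Taking $s$ close to $1$, we find $\eta>\eta_0$ with $\Phi_+(\eta)<\infty$ and $Q(\eta)>Q(\eta_0)$. Choose $\sigma>0$ smaller than both $Q(\eta)-Q(\eta_0)$ and $-Q(\eta_0)$. Then
$$
\iint e^{\eta_0y+(Q(\eta_0)+\sigma)t}g(u)\,dy\,dt<\infty,
$$
since the part $y>0$ is at most $\Phi_+(\eta)$ and the part $y<0$ converges because $g(u)$ is bounded. This means that $\gamma(\eta_0)\le P(\eta_0)-\sigma$. ∎

Define the first contact point
$$
\eta^\sharp=\sup\{\eta>0:\gamma<P\text{ on }(0,\eta)\}.
$$
By Lemma 2.3(b), $\eta^\sharp>0$ and
$$
\Phi(\eta)=U_0(\eta),\qquad 0<\eta<\eta^\sharp. \tag{3.2}
$$

**Corollary 3.2.** *If $u_0\ne0$ and the leading coefficient of $P$ is negative, then $\eta^\sharp<\infty$ and*
$$
\gamma(\eta^\sharp)=P(\eta^\sharp)\le\eta^\sharp P'(\eta^\sharp).
$$

*Proof.* Since $u_0\ne0$, the function $g(u)$ has positive integral over some rectangle $[t_1,t_2]\times[-R,R]$ with $t_1>0$. For large $\eta$ this gives
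$$
\Phi(\eta)\ge C^{-1}e^{-R\eta+t_1|P(\eta)|}.
$$
Steepness gives $|U_0(\eta)|\le Ce^{C\eta}$. As $P$ has degree at least two, (3.2) must fail for large $\eta$, so $\eta^\sharp<\infty$.

In particular $\gamma\not\equiv-\infty$, so $\gamma$ is continuous and $\gamma(\eta^\sharp)=P(\eta^\sharp)$. If $P(\eta^\sharp)>\eta^\sharp P'(\eta^\sharp)$, this contradicts (3.2) and Proposition 3.1. ∎

*Proof of Theorem 4(a).* The function $P(\eta)/\eta$ tends to $+\infty$ as $\eta\downarrow0$. If it has no critical point, then $P(\eta)>\eta P'(\eta)$ for all $\eta>0$, and the leading coefficient of $P$ is negative. Corollary 3.2 forces $u_0=0$. ∎

*Proof of Theorem 1.* For (1.1) we have
$$
P(\eta)-\eta P'(\eta)=1-\eta^2+3\delta^2\eta^4. \tag{3.3}
$$
This is positive for all $\eta$ exactly when $12\delta^2>1$. Theorem 4(a) gives the first claim, and Lemma 2.2 gives the second.

Now let $u$ be a bounded solution on $\mathbb R^d$ with compactly supported data. The proof of Lemma 2.1, with the weight $\min(e^{\eta|x|},N)$, gives $|u|\le C_\eta e^{C_\eta t-\eta|x|}$. Define $U$ and $G$ by integrating against $e^{\zeta x_1}$ over $\mathbb R^d$. The transverse derivatives integrate to zero, so (2.2) holds with the same $P$.

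The role of $g(u)$ is now played by $\int g(u)\,dx_2\cdots dx_d$, which is nonnegative and at most $C(1+t)^{d-1}$. The right side of (2.3) gains a factor $(1+t)^d$. These polynomial factors do not affect Lemma 2.3(a),(b), Proposition 3.1 or Corollary 3.2. Hence $u_0=0$, and Lemma 2.2 completes the proof. ∎

## 4 Bounded solutions – proofs of Theorems 2 and 4(b)

### 4.1 The spreading speed

Let $\delta\le\bar\delta$ and $u_0\ne0$. For $\eta>0$, the expression (3.3) is nonpositive exactly on an interval $[\eta_*,\eta_{**}]$, with $\eta_*$ as in (1.4). On this interval $P(\eta)/\eta$ is nondecreasing, and $P(\eta_*)/\eta_*=P'(\eta_*)=c_*$.

**Proposition 4.1.** *We have $\eta^\sharp=\eta_*$, and $\gamma(\eta)=c_*\eta$ for $0<\eta<2\eta_*$.*

*Proof.* By Corollary 3.2, $\eta^\sharp\in[\eta_*,\eta_{**}]$. Let $0<\eta<\eta^\sharp$. The function
$$
\operatorname{Re}P(\eta+ik)=P(\eta)-(1-6\delta^2\eta^2)k^2-\delta^2k^4
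$$
is concave in $k^2$, and it exceeds $\gamma(\eta)$ at $k=0$. The set of $k$ where it exceeds $\gamma(\eta)$ is therefore an interval containing $0$. By Lemma 2.3(b), $\Phi=U_0$ on the corresponding vertical segment. Lemma 2.4 then gives $\gamma(2\eta)\le2\gamma(\eta)$.

Since $\gamma(\eta)/\eta$ is nondecreasing, it must equal a constant $c$ on $(0,2\eta^\sharp)$. Evaluating at $\eta^\sharp$ gives $c=P(\eta^\sharp)/\eta^\sharp\ge c_*$. Evaluating $\gamma\le P$ at $\eta_*$ gives $c\le c_*$. Thus $\gamma(\eta_*)=P(\eta_*)$, and $\eta^\sharp=\eta_*$. ∎

*Proof of Theorem 2(i) and (ii).* Letting $\eta\uparrow\eta_*$ in (3.2), Fatou's lemma gives
$$
\iint e^{\eta_*(x-c_*t)}g(u)\,dx\,dt\le U_0(\eta_*). \tag{4.1}
$$
Part (i) follows from Lemma 2.3(c).

If (ii) fails, then $|u|\le Ce^{-\sigma t}$ on $x\ge ct$ for some $c<c_*$ and $\sigma>0$. Combining this with $|u|\le C\min(1,e^{C_1t-x})$, we find for $0<\eta<1$ that
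$$
\int e^{\eta x}|u|\,dx\le C(\eta)\big(e^{c\eta t}+e^{(\eta(C_1+\sigma)-\sigma)t}\big).
$$
Hence $\gamma(\eta)\le c\eta$ for small $\eta$, contradicting Proposition 4.1. ∎

### 4.2 The logarithmic delay

*Proof of Theorem 2(iii).* Put $y=x-c_*t$ and $d\mu=e^{\eta_*y}g(u)\,dy\,dt$. By (4.1), the total mass satisfies $|\mu|\le U_0(\eta_*)$. Let
$$
h(s)=P(\eta_*-s)-c_*(\eta_*-s)=Ds^2+4\delta^2\eta_*s^3-\delta^2s^4. \tag{4.2}
$$
Then $h(s)\sim\alpha s^\ell$ as $s\downarrow0$, for some $\alpha>0$.

For small $s>0$, (3.2) reads $\int e^{-sy-ht}d\mu=U_0(\eta_*-s)$, where $h=h(s)$. We rearrange this as
$$
\int(1-e^{-ht})\,d\mu+\int_{y>0}(1-e^{-sy})e^{-ht}d\mu=|\mu|-U_0(\eta_*-s)+s\,J(s), \tag{4.3}
$$
with
$$
J(s)=\int_{y<0}\frac{e^{s|y|}-1}{s}\,e^{-ht}\,d\mu .
$$

To estimate $J$, let $R(t)=\frac4{\eta_*}\log(2+t)$ and $s\le\eta_*/4$.

- On $y\le-R(t)$, the integrand is at most $|y|e^{\eta_*|y|/4}$. This is $\mu$-integrable over that region, because $g(u)$ is bounded.
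- On $-R(t)<y<0$, the integrand is at most $R(t)e^{sR(t)-ht}\le CR(t)e^{-ht/2}$. Here we used $\sup_t\,(sR(t)-ht/2)=\mathrm O(s\log(1/s))$.

It follows that $J(s)\le C\log(1/s)$. Both terms on the left of (4.3) are nonnegative, and $|\mu|-U_0(\eta_*-s)\le Cs$. Therefore
$$
\mu\{t\ge1/h(s)\}\le Cs\log(1/s),
$$
which shows that $R(t)$ is $\mu$-integrable. By dominated convergence, $J(s)\to\int_{y<0}|y|\,d\mu<\infty$.

Letting $s\to0$ in (4.3) now shows $|\mu|\ge U_0(\eta_*)$, so equality holds. Dividing (4.3) by $s$ and using Fatou's lemma gives $\int_{y>0}y\,d\mu<\infty$. Dominated convergence then yields
$$
\frac1s\int(1-e^{-h(s)t})\,d\mu\longrightarrow M:=U_0'(\eta_*)-\int y\,d\mu\in[0,\infty).
$$
In terms of the variable $h$, this says
$$
\int_0^\infty e^{-hT}\mu\{t>T\}\,dT=\big(M\alpha^{-1/\ell}+\mathrm o(1)\big)h^{1/\ell-1}.
$$
If $M>0$, Karamata's Tauberian theorem for monotone densities [13, §XIII.5] gives
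$$
T^{1/\ell}\mu\{t>T\}\longrightarrow\frac{M\alpha^{-1/\ell}}{\Gamma(1-1/\ell)}.
$$
If $M=0$, the same conclusion follows from $\mu\{t\ge1/h\}\le2\int(1-e^{-ht})\,d\mu$. ∎

### 4.3 Equations of arbitrary order

*Proof of Theorem 4(b).* Let $\hat c=\gamma(\eta_*)/\eta_*$. By Lemma 2.3(c), $\sup_{x\ge ct}|u|\to0$ for every $c>\hat c$. It therefore suffices to show that $\hat c\ge c_*$ implies $\hat c\eta_*\le P(\eta_*)$. Indeed, since $P(\eta_*)\le\Lambda(\eta_*)=c_*\eta_*$, this forces $\hat c=c_*$ and a leading edge that is not oscillatory.

So assume $\hat c\ge c_*$. The hypothesis of Lemma 2.4 is then vacuous for $\eta=\eta_*$ and $\beta_0=\hat c\eta_*$. Hence
$$
\iint e^{2\eta_*(x-ct)}u^2\,dx\,dt<\infty\quad\text{for all }c>\hat c, \tag{4.4}
$$
and $\gamma(2\eta_*)\le2\hat c\eta_*$. The convex function $\gamma(\eta)-\hat c\eta$ is nonpositive at $0+$ and at $2\eta_*$, and it vanishes at $\eta_*$. Thus $\gamma(\eta)=\hat c\eta$ on $(0,2\eta_*)$.

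Suppose that $P(\eta_*)<\hat c\eta_*$. Then $P(\eta)/\eta-\hat c$ changes sign from positive to negative at some $\eta_0\in(0,\eta_*)$. A nondegenerate critical point is an extremum, so $\eta_0$ is not critical. Hence $P(\eta_0)>\eta_0P'(\eta_0)$.

Take $\eta$ slightly below $\eta_0$, and choose $c>\hat c$ with $c\eta<P(\eta)$. Splitting the integral at $x=ct$ and using the Cauchy–Schwarz inequality, we obtain
$$
e^{-c\eta t}|U(t,\eta)|\le C+C\big\|e^{\eta_*(x-ct)}u(t)\big\|_{L^2}.
$$
By (4.4), the right side is bounded along a sequence $t_n\to\infty$. So $e^{-P(\eta)t_n}U(t_n,\eta)\to0$, and (2.2) gives $\Phi(\eta)=U_0(\eta)$.

Proposition 3.1 now yields $\gamma(\eta_0)<P(\eta_0)=\hat c\eta_0$. This contradicts $\gamma(\eta_0)=\hat c\eta_0$. ∎

## 5 The critical front – proof of Theorem 3

Let $\delta<\bar\delta$, and set
$$
S(\nu)=-\delta^2\nu^4+\nu^2+c_*\nu+1.
$$
Fronts with speed $c_*$ solve $S(\partial_x)q=g(q)$, and $S(\nu-\eta_*)=h(\nu)$ with $h$ as in (4.2). Let $\omega$ be a smooth positive weight equal to $1$ for $x\le-1$ and to $e^{\eta_*x}$ for $x\ge1$. We use the selection theorem of Avery and Scheel [5, Theorem 1], whose hypotheses for (1.1) are as follows.

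- **(H1)** $h(\nu)=D\nu^2+\mathrm O(\nu^3)$ with $D>0$, and $\operatorname{Re}h(ik)<0$ for real $k\ne0$.
- **(H2)** $\operatorname{Re}S(ik)-g'(1)<0$ for all real $k$.
- **(H3)** There is a front $q$ with $q(-\infty)=1$ and $q(x)=(a_1x+a_0)e^{-\eta_*x}+\mathrm O(e^{-(\eta_*+\sigma)x})$ as $x\to\infty$, where $a_1,\sigma>0$.
- **(H4)** The operator $\mathcal L=\omega\,(S(\partial_x)-g'(q))\,\omega^{-1}$ on $L^2(\mathbb R)$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$, and $\mathcal L\phi=0$ has no nonzero bounded solution.

Under (H1)–(H4), that theorem provides for each $\varepsilon>0$ a set of data whose solutions are bounded and satisfy (1.5). The set is open in a weighted supremum norm and contains nonzero steep data.

Hypothesis (H1) follows from (4.2), and (H2) follows from $f'(1)<0$. It remains to prove (H3) and (H4).

**Lemma 5.1.** *There is a monotone front $0\le q\le1$ satisfying (H3).*

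*Proof.* We rewrite the front equation as a monotone convolution equation, in the spirit of [10, 12].

Since $S(-\eta)=P(\eta)-c_*\eta$, the polynomial $S$ has a double root $-\eta_*$, a root $-\eta_3<-\eta_*$, and a root $\nu_+>0$. Also $S(0)=1$. Let $K\ge0$ be the convolution of the four probability densities
$$
\eta_*e^{-\eta_*x}\mathbf 1_{x>0}\ \text{ (twice)},\qquad \eta_3e^{-\eta_3x}\mathbf 1_{x>0},\qquad \nu_+e^{\nu_+x}\mathbf 1_{x<0}.
$$
Then $K$ is a fundamental solution of $S(\partial_x)$, and $K*e^{\nu x}=e^{\nu x}/S(\nu)$ for $-\eta_*<\nu<\nu_+$.

We solve $q=K*g(q)$. For $w=1-q$, this becomes
$$
w=\mathcal Tw:=K*\tilde g(w),\qquad \tilde g(w)=w+f(1-w).
$$
On $[0,1]$, the function $\tilde g$ is increasing and satisfies
$$
bw-Cw^2\le\tilde g(w)\le\min(bw,1),\qquad b=1-f'(1)\in(1,9).
$$

By (1.4), $c_*\ge4\sqrt2/3$, and therefore
$$
S(2\sqrt2)=9-64\delta^2+2\sqrt2\,c_*\ge9.
$$
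Let $\nu_0$ be the largest solution of $S(\nu)=b$ in $(0,2\sqrt2)$. Choose $\nu_1$ with $\nu_0<\nu_1<\min(2\nu_0,2\sqrt2)$, so that $S(\nu_1)>b$. For $B\ge1$, put
$$
\overline w=\min(1,e^{\nu_0x}),\qquad \underline w=(e^{\nu_0x}-Be^{\nu_1x})_+ .
$$
Then $\underline w\le\overline w$ and $\mathcal T\overline w\le\overline w$. Since $\underline w^2\le e^{\nu_1x}$, we also have
$$
\mathcal T\underline w\ge\max\Big\{0,\ e^{\nu_0x}-\frac{bB+C}{S(\nu_1)}e^{\nu_1x}\Big\}\ge\underline w
$$
for large $B$.

The iterates $\mathcal T^n\overline w$ decrease to a nondecreasing fixed point $w$ with $\underline w\le w\le\overline w$. Thus $w(-\infty)=0$. The limit $w(+\infty)$ is a positive fixed point of $\tilde g$, so it equals $1$. Hence $q=1-w$ is a monotone front.

The origin is a hyperbolic equilibrium of the front equation, so $q=\mathrm O(e^{-\eta x})$ for every $\eta<\eta_*$. It follows that $e^{(\eta_*+\sigma)x}g(q)$ is integrable for small $\sigma>0$. Partial fractions give, for some constant $\alpha_0$ and all $x\in\mathbb R$,
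$$
\big|K(x)-(x/D+\alpha_0)e^{-\eta_*x}\big|\le Ce^{-(\eta_*+\sigma)x}.
$$
Inserting this into $q=K*g(q)$ proves (H3), with $a_1=D^{-1}\int e^{\eta_*x}g(q)\,dx>0$. ∎

**Lemma 5.2.** *The front of Lemma 5.1 satisfies (H4).*

*Proof.* We use a weighted energy identity, as in the work of Rottschäfer and Wayne [19]. Suppose that $\mathcal L\phi=\lambda\phi$ with $\operatorname{Re}\lambda\ge0$, where either $\phi\in H^4$, or $\lambda=0$ and $\phi$ is bounded. The function $v=e^{\eta_*x}\phi/\omega$ solves
$$
-\delta^2v''''+4\delta^2\eta_*v'''+Dv''-g'(q)v=\lambda v. \tag{5.1}
$$
It decays exponentially at $-\infty$, together with its derivatives. In the first case $v\in H^4$.

In the second case, $v''$ is a bounded solution of a second-order equation with constant coefficients and characteristic roots $\eta_*-\eta_3<0<\eta_*+\nu_+$. The forcing $g'(q)v$ decays exponentially at $+\infty$, so $v''$ and $v'''$ do as well. Since $v$ is bounded, so does $v'$.

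In both cases we may multiply (5.1) by $\bar v$ and integrate by parts without boundary terms. The real part is
$$
\delta^2\|v''\|_{L^2}^2+D\|v'\|_{L^2}^2+\int g'(q)|v|^2\,dx=-\operatorname{Re}\lambda\int|v|^2dx\le0,
$$
where the right side is absent if $\lambda=0$. Concavity of $f$ on $[0,1]$ gives $g'(q)\ge0$. Hence $v'=0$, and so $v=0$. ∎

Lemmas 5.1 and 5.2 complete the verification of (H1)–(H4), and Theorem 3 follows. ∎
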